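# A first-moment proof of the excursion limit for the supercritical Gibbs measure of a branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Madaule and Mallein proved that the law of the rescaled ancestral path of a particle, sampled from a supercritical Gibbs measure of a branching random walk, converges to a Poisson–Dirichlet mixture of independent Brownian excursions. We give a short proof under the same hypotheses. A single spine computation gives the Stieltjes transform of the Gibbs measure up to an unknown factor, and the fact that the measure has mass one determines that factor. No tail asymptotics or limit theorem for the partition function is needed.

## 1. Introduction

### The theorem

Consider a branching random walk on $\mathbb R$ with reproduction law $\mathcal L$, started from one particle at $0$. A particle may have infinitely many children. Write $V(u)$ for the position of a particle $u$, $|u|$ for its generation and $u_k$ for its ancestor in generation $k$. Put
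$$X=\sum_{|u|=1}e^{-V(u)},\qquad \widetilde X=\sum_{|u|=1}V(u)_+e^{-V(u)}.$$
We make the assumptions of [CMM]:

- **(H1)** $\mathbf E\sum_{|u|=1}1>1$, $\ \mathbf EX=1$, and $\mathbf E\sum_{|u|=1}V(u)e^{-V(u)}=0$.
- **(H2)** $\sigma^2:=\mathbf E\sum_{|u|=1}V(u)^2e^{-V(u)}<\infty$ and $\mathbf E[X(\log_+X)^2+\widetilde X\log_+\widetilde X]<\infty$.
- **(H3)** No lattice $a+b\mathbb Z$ almost surely contains all positions of the first generation.

Let $\mathcal S$ be the survival event and $\mathbf P^*=\mathbf P(\cdot\mid\mathcal S)$. Let $\mathcal D$ be the space of càdlàg functions on $[0,1]$. The word "Lipschitz" refers to the Skorokhod distance on $\mathcal D$, which is at most the uniform distance. Let $\nu$ be the law on $\mathcal D$ of the normalized Brownian excursion $\mathbf e$.

Fix $\beta>1$ and set $\alpha=1/\beta$. For $|u|=n$ let $H(u)=\big(V(u_{\lfloor nt\rfloor})/(\sigma\sqrt n)\big)_{0\le t\le1}$. Define
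$$W_n=\sum_{|u|=n}e^{-\beta V(u)},\qquad \mu_n=\frac1{W_n}\sum_{|u|=n}e^{-\beta V(u)}\delta_{H(u)}\quad\text{on }\mathcal S.$$

**Theorem 1** (Chen, Madaule and Mallein). *Under $\mathbf P^*$, the random probability measure $\mu_n$ converges in law, for the weak topology, to*
$$\mu=\sum_{k\ge1}p_k\,\delta_{\mathbf e_k}.$$
*Here the $\mathbf e_k$ are i.i.d. with law $\nu$, and $(p_k)$ is an independent Poisson–Dirichlet sequence with parameters $(\alpha,0)$.*

### Previous work

Aïdékon [A] proved convergence in law of the centred minimum, and Chen [C] proved that the path of the leftmost particle converges to an excursion. Madaule [Mad] proved convergence of $n^{3\beta/2}W_n$ and of the extremal process. From this, Barral, Rhodes and Vargas [BRV] and Mallein [M2] obtained the limiting Gibbs weights, without the paths. For the Gaussian binary tree, Jagannath [J] obtained the weights through the Ghirlanda–Guerra identities. Pain [Pa] treated the paths when $\beta\to1$.

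The only proof of Theorem 1 that I know is that of [CMM]. It finds sharp asymptotics for
$$\mathbf E\big[1-\exp\big(-e^{-\beta x}n^{3\beta/2}W_n\,\mu_n(F)\big)\big],$$
uniformly in a growing range of $x$. This uses Madaule's corresponding result for constant $F$, localization lemmas from [A] and [Mad], and several nested truncations. A further branching argument with the derivative martingale then gives the limit law.

### What is new

The theorem is that of [CMM]; the contribution here is the proof. We establish the following limit directly.

**Proposition 2.** *For every Lipschitz $F:\mathcal D\to[1,2]$,*
$$\lim_{n\to\infty}\mathbf E^*\Big[\frac1{\mu_n(F)}\Big]=\frac{\nu(F^{\alpha-1})}{\nu(F^\alpha)}.$$

To do so we compute $\mathbf E^*[\mu_n(G)/\mu_n(F)]$ along a spine, conditionally on what happens in its first and last $n^{1/3}$ generations. The middle of the spine looks like an excursion, and its endpoint is locally uniform. Integrating over the endpoint gives
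$$\int_{\mathbb R}\frac{e^tG}{F+e^{\beta t}}\,dt=G F^{\alpha-1}\int_{\mathbb R}\frac{e^t\,dt}{1+e^{\beta t}}. \tag{1}$$
The two ends contribute a factor that does not depend on $G$. We never analyse it, because the choice $G=F$ determines it.

This removes the tail asymptotics, the sharp localization lemmas, the derivative martingale and the final branching argument. No result of [CMM], [C] or [Mad] is used. Apart from the spine decomposition, the only fact quoted about branching random walks is that the minimum is at most $(\frac32+o(1))\log n$. The random walk results that we quote are also inputs of [CMM].

## 2. Proposition 2 implies Theorem 1

The limit in Proposition 2 equals $\mathbf E[1/\mu(F)]$. This identity goes back to Lamperti and to Barlow, Pitman and Yor; see [Pi]. We recall its proof.

Let $(a_k)$ be the ranked atoms of a Poisson process on $(0,\infty)$ with intensity $\frac{\alpha}{\Gamma(1-\alpha)}a^{-1-\alpha}da$, independent of $(\mathbf e_k)$. Put $M=\sum_k a_k\delta_{\mathbf e_k}$. Then $M/M(1)$ has the law of $\mu$ [PY]. For $\lambda>0$ and $s\ge0$, Campbell's formula gives
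$$\mathbf E\,e^{-M(\lambda F+s)}=\exp\big(-\nu((\lambda F+s)^\alpha)\big).$$
Differentiate at $s=0$ and integrate over $\lambda$:
$$\mathbf E\Big[\frac{M(1)}{M(F)}\Big]=\int_0^\infty\alpha\lambda^{\alpha-1}\nu(F^{\alpha-1})\,e^{-\lambda^\alpha\nu(F^\alpha)}\,d\lambda=\frac{\nu(F^{\alpha-1})}{\nu(F^\alpha)}.$$

Now let $f:\mathcal D\to[0,1]$ be Lipschitz. Proposition 2 gives
$$\mathbf E^*\big[(1+s\mu_n(f))^{-1}\big]\longrightarrow\mathbf E\big[(1+s\mu(f))^{-1}\big],\qquad 0\le s<1.$$
Expanding in $s$ shows that every subsequential limit of $\mu_n(f)\in[0,1]$ has the moments of $\mu(f)$. Hence $\mu_n(f)\to\mu(f)$ in law. By an affine change this holds for all bounded Lipschitz $f$.

In particular, the mean measures $\mathbf E^*\mu_n$ converge weakly to $\nu$, so they are tight. By Markov's inequality and Prokhorov's theorem, the laws of the $\mu_n$ are then tight. Any subsequential limit $\mu'$ satisfies $\mu'(f)\overset d=\mu(f)$ for all bounded Lipschitz $f$. These functions form a vector space, so the joint laws agree by the Cramér–Wold device. Thus $\mu'\overset d=\mu$. ∎

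## 3. Standard tools

Throughout, $C$ is a constant that may change from line to line. We often use $(\sum a_i)^\alpha\le\sum a_i^\alpha$ and $\min(1,a)\le a^\alpha$ for nonnegative numbers. For example,
$$\mathbf EW_n^\alpha\le\mathbf E\sum_{|u|=n}e^{-V(u)}=1. \tag{2}$$

**(T1) The spine** ([L]; [S, Chapter 4]). Fix a generation $j$. Under $\widehat{\mathbf P}$ the tree has a marked line $w_0,\dots,w_j$ starting at the root. For $k<j$, the particle $w_k$ reproduces according to $\mathcal L$ biased by $X$, and $w_{k+1}$ is chosen among its children with probability proportional to $e^{-V}$. All other particles, including $w_j$, reproduce according to $\mathcal L$. All reproductions are independent. For any nonnegative functional $\Gamma_v$ of the whole tree and a marked particle $v$,
$$\mathbf E\sum_{|v|=j}\Gamma_v=\widehat{\mathbf E}\big[e^{V(w_j)}\Gamma_{w_j}\big].$$

The pairs
$$\Delta_k=V(w_k)-V(w_{k-1}),\qquad X_k=\sum_{z\text{ child of }w_{k-1}}e^{V(w_{k-1})-V(z)}$$
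are i.i.d. By (H1)–(H3), $\Delta_k$ is centred and non-lattice with variance $\sigma^2$, and
$$\zeta_k:=|\Delta_k|+2\log_+X_k$$
has a finite second moment.

Under $P_x$, let $(\Delta_k,X_k)_{k\ge1}$ be an i.i.d. sequence with this law, and put
$$S_k=x+\Delta_1+\dots+\Delta_k,\qquad \tau=\inf\{k:S_k<0\}.$$
The next three results hold for every centred non-lattice walk with finite variance.

**(T2) Ballot bounds** ([AS, (A.3) and Lemma A.1]). For $x,y\ge0$ and $n\ge1$,
$$P_x(\tau>n)\le \frac{C(1+x)}{n^{1/2}},\qquad P_x(\tau>n,\ S_n\in[y,y+1])\le \frac{C(1+x)(1+y)}{n^{3/2}}.$$

**(T3) Invariance principle** ([CC1, Theorem 1.1]). Let $R\ge1$ be the renewal function of the strict descending ladder heights. By the renewal theorem, $R(z)\sim c_1z$ as $z\to\infty$, with $c_1>0$. Let $P_x^\uparrow$ be the law with density $\mathbf 1_{\{\tau>k\}}R(S_k)/R(x)$ with respect to $P_x$ on the first $k$ steps, for every $k$. If $0\le x=o(\sqrt n)$, then under $P_x^\uparrow$ the process $(S_{\lfloor nt\rfloor}/(\sigma\sqrt n))_{t\ge0}$ converges in law to a three-dimensional Bessel process $\rho$ started at $0$.

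**(T4) Local limit theorem** ([D, Proposition 18]). There is $c_2>0$ with the following property. Fix $b>0$. If $n\to\infty$, $y\to\infty$, $y=o(\sqrt n)$ and $z/(\sigma\sqrt n)\to s\in(0,\infty)$, then
$$P_z\big(\tau>n,\ S_n\in[y,y+b)\big)\sim c_2\,b\,\frac yn\,s\,e^{-s^2/2}.$$
Here the renewal function and the ladder-epoch tail in Doney's formula have been replaced by their finite-variance asymptotics, which are constant multiples of $y$ and $n^{-1/2}$.

**(T5) The minimum.** For every $a>3/2$,
$$\mathbf P^*\Big(\inf_{|u|=n}V(u)\le a\log n\Big)\to1.$$
This is due to Hu and Shi [HS] and Addario-Berry and Reed [AR] under stronger moment assumptions. Under (H1)–(H3) it is a weak consequence of [A, Theorem 1.1]. For direct proofs see [M1] or [S, Chapter 5].

## 4. Two random walk lemmas

Given $h\ge1$, call step $k$ *wild* if $\zeta_k\ge h+\max(S_{k-1},S_k)$.

**Lemma 3.** *Let $n\ge2$ and $x,y\ge0$. Put $\Lambda=\{\tau>n,\ S_n\in[y,y+1]\}$ and $\chi=(1+x)(1+y)n^{-3/2}$.*

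*(a) For $\ell\ge1$ and integers $1\le j\le n/2$,*
$$P_x\big(\Lambda,\ S_k\ge\ell\text{ for some }k\in[0,j]\cup[n-j,n]\big)\le C\chi\,\frac{x+y+\sqrt j}{\ell}.$$

*(b) For $h\ge1$,*
$$P_x(\Lambda,\text{ some step }k\le n\text{ is wild})\le C\chi\,E[\zeta_1^2;\ \zeta_1\ge h].$$

*Proof.* The reversed walk $S'_k=y+1-(S_n-S_{n-k})$ starts at $y+1$ and also obeys (T2). Give its $k$th step the mark $\zeta_{n+1-k}$. On $\Lambda$ we have $S_{n-k}\le S'_k\le S_{n-k}+1$, so $S'$ stays nonnegative and ends in $[x,x+1]$. Since $h\ge1$, on $\Lambda$ a wild step satisfies
$$\zeta_k\ge\max(h,S_{k-1},S_k), \tag{3}$$
and the corresponding step of $S'$ satisfies the analogous inequality.

It therefore suffices to treat the times $k\le j$ in (a), and the steps $k\le\lceil n/2\rceil$ satisfying (3) in (b). For $k\le\lceil n/2\rceil$, (T2) gives
$$P_x(\Lambda\mid\text{first $k$ steps and marks})\le C(1+y)n^{-3/2}\,(1+S_k)\mathbf 1_{\{\tau>k\}}. \tag{4}$$

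(a) Let $\theta=\inf\{k:S_k\ge\ell\}$. Optional stopping for $S_k^2-\sigma^2k$ and (T2) give
$$E_x[1+S_\theta;\ \theta\le j,\ \theta<\tau]\le\frac2\ell E_x\big[S^2_{\theta\wedge\tau\wedge j}\big]\le\frac2\ell\big(x^2+\sigma^2E_x[\tau\wedge j]\big)\le C(1+x)\frac{x+\sqrt j}\ell.$$
Now apply (4) at time $\theta$.

(b) By (T2), for $z\ge0$,
$$\sum_{k\ge0}P_x(\tau>k,\ S_k\le z)\le1+C(1+x)\sum_{k\ge1}\min\Big(\frac1{k^{1/2}},\frac{(1+z)^2}{k^{3/2}}\Big)\le C(1+x)(1+z).$$
Under (3) we have $S_k\le\zeta_k$ and $S_{k-1}\le\zeta_k$. Since $\zeta_k$ is independent of $S_0,\dots,S_{k-1}$, it follows that
$$\sum_{k\ge1}E_x[1+S_k;\ \tau>k,\ (3)\text{ holds}]\le C(1+x)\,E[(1+\zeta_1)^2;\ \zeta_1\ge h].$$
A union bound and (4) finish the proof. ∎

From now on $n$ is large and
$$h=(\log n)^2,\qquad r=\lfloor n^{1/3}\rfloor,\qquad N=n-2r,\qquad J=[h,2r].$$
To a sequence $(S_0,\dots,S_N)$ we associate the path $\pi\in\mathcal D$ that waits for $r$ steps at each end:
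$$\pi(t)=\frac{S_{(\lfloor nt\rfloor-r)_+\wedge N}}{\sigma\sqrt n}. \tag{5}$$

**Lemma 4.** *There is $\kappa>0$ with the following property. Let $F,G:\mathcal D\to[1,2]$ be Lipschitz, and put*
$$\psi(g,t)=\frac{e^tG(g)}{F(g)+e^{\beta t}},\qquad g\in\mathcal D,\ t\in\mathbb R.$$
*Then, uniformly in $x,y\in J$,*
$$E_x[\psi(\pi,S_N-y);\ \tau>N]=\big(\kappa\,\nu(GF^{\alpha-1})+o(1)\big)\,xy\,n^{-3/2}.$$
*The same holds if we also require that no step $k\le N$ be wild.*

*Proof.* Take arbitrary sequences $x=x_n$ and $y=y_n$ in $J$. Both tend to infinity and are $o(\sqrt n)$. Write
$$T=S_N-y,\qquad Q_n[\,\cdot\,]=\frac{n^{3/2}}{xy}E_x[\,\cdot\,;\ \tau>N].$$
We first show that, for bounded Lipschitz $\Phi$ and a bounded interval $I=[a,b)$,
$$Q_n[\Phi(\pi);\ T\in I]\longrightarrow\frac{c_2}\sigma\,|I|\,\nu(\Phi). \tag{6}$$
We use the absolute-continuity method of Caravenna and Chaumont [CC2], which is also used in [CMM].

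Fix $\varepsilon\in(0,1/4)$. Write $g^\varepsilon$ for the path $g$ stopped at time $1-\varepsilon$, and let $k=\lfloor(1-\varepsilon)n\rfloor-r$. The Markov property at time $k$ gives
$$Q_n[\Phi(\pi^\varepsilon);\ T\in I]=\frac{R(x)}x\,E_x^\uparrow[\Phi(\pi^\varepsilon)\,q_n(S_k)],$$
where
$$q_n(z)=\frac{n^{3/2}}{yR(z)}\,P_z(\tau>N-k,\ S_{N-k}-y\in I).$$
Since $N-k\sim\varepsilon n$, (T2) shows that $q_n(z)$ is bounded uniformly in $n$ and $z\ge0$. By (T4),
$$q_n(z)\to\frac{c_2|I|}{c_1\sigma}\,\varepsilon^{-3/2}e^{-s^2/(2\varepsilon)}\qquad\text{whenever }\frac z{\sigma\sqrt n}\to s>0.$$
By (T3) and $r=o(n)$, the pair $(\pi^\varepsilon,S_k/(\sigma\sqrt n))$ converges in law under $P_x^\uparrow$ to $(\rho^\varepsilon,\rho_{1-\varepsilon})$. Skorokhod representation and bounded convergence now give
$$Q_n[\Phi(\pi^\varepsilon);\ T\in I]\to\frac{c_2}\sigma|I|\;E\big[\Phi(\rho^\varepsilon)\,\varepsilon^{-3/2}e^{-\rho_{1-\varepsilon}^2/(2\varepsilon)}\big]=\frac{c_2}\sigma|I|\;E\,\Phi(\mathbf e^\varepsilon).$$
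The last equality holds because $\mathbf e$ is the norm of a three-dimensional Brownian bridge, and the displayed weight is the density of that bridge with respect to Brownian motion on $[0,1-\varepsilon]$.

On $\{\tau>N\}$ we have $\|\pi-\pi^\varepsilon\|_\infty\le\max_{k\le i\le N}S_i/(\sigma\sqrt n)$. Lemma 3(a) therefore gives
$$\limsup_nQ_n\big[\|\pi-\pi^\varepsilon\|_\infty\ge\varepsilon^{1/4},\ T\in I\big]\le C_I\,\varepsilon^{1/4}.$$
Also $Q_n[T\in I]$ is bounded, by (T2). Letting $\varepsilon\to0$ proves (6).

Next, $0\le\psi(g,t)\le2e^{-\gamma|t|}$ with $\gamma=\min(1,\beta-1)$, while (T2) gives
$$Q_n\big[T\in[i,i+1)\big]\le C(1+|i|),\qquad i\in\mathbb Z. \tag{7}$$
So the contribution of $T\notin[-K,K)$ to $Q_n[\psi(\pi,T)]$ tends to $0$ as $K\to\infty$, uniformly in $n$. On $\mathcal D\times[-K,K)$, the function $\psi$ is a uniform limit of finite sums $\sum_i\psi(g,t_i)\mathbf 1_{[t_i,t_{i+1})}(t)$, to which (6) applies. Hence
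$$Q_n[\psi(\pi,T)]\to\frac{c_2}\sigma\iint\psi(g,t)\,dt\,\nu(dg).$$
By (1), the limit is $\kappa\,\nu(GF^{\alpha-1})$, with $\kappa=\frac{c_2}{\sigma}\int_{\mathbb R} e^t(1+e^{\beta t})^{-1}dt$.

Finally, by Lemma 3(b), requiring a wild step multiplies the bound (7) by $C\,E[\zeta_1^2;\zeta_1\ge h]$, which tends to $0$. Paths with a wild step thus contribute $o(1)$ to $Q_n[\psi(\pi,T)]$. ∎

## 5. Proof of Proposition 2

Put $m=n-r$ and $\eta=n^{-8\beta/5}$. Since $8/5>3/2$, (T5) gives
$$\eta/W_n\to0\quad\text{in }\mathbf P^*\text{-probability}. \tag{8}$$
We may therefore add $\eta$ to the partition function. Give each particle $u$ of generation $n$ the weight
$$\omega_u=\frac{e^{-\beta V(u)}}{\eta+W_n}.$$

### Step 1. A crude localization

Call a particle $u$ of generation $n$ *regular* if
$$|V(u)|\le h,\qquad V(u_k)\ge4h\ \text{ for }k\in[r,m],\qquad |V(u_k)|\le r\ \text{ for }k\in[0,r]\cup[m,n].$$
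We claim that
$$\mathbf E\sum_{u\text{ not regular}}\omega_u\to0. \tag{9}$$

The total weight is at most $1$, and the probability that some particle lies below $-h$ by time $n$ is at most $ne^{-h}\to0$. The particles with $V(u)>h$ have expected total weight at most $e^{-(\beta-1)h}/\eta\to0$.

For the remaining irregular particles, use
$$\omega_u\le\min\big(1,e^{-\beta V(u)}/\eta\big)\le n^{8/5}e^{-V(u)}.$$
By (T1), their expected total weight is at most $n^{8/5}$ times the $P_h$-probability that $\tau>n$, $S_n\le2h$, and one of the following occurs:

- $S_k\le5h$ for some $k\in[r,m]$;
- $S_k\ge r$ for some $k\in[0,r]\cup[m,n]$.

By (T2) and the Markov property, the first case has probability at most
$$C\sum_{k=r}^{m}\frac{h^3}{k^{3/2}}\cdot\frac{h^3}{(n-k)^{3/2}}\le Ch^6r^{-1/2}n^{-3/2}.$$
By Lemma 3(a) with $j=\ell=r$, summed over $O(h)$ unit intervals, the second case has probability at most $Ch^3r^{-1/2}n^{-3/2}$. Both bounds are $O(h^6n^{-5/3})=o(n^{-8/5})$, which proves (9).

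### Step 2. Keeping only the middle of the path

Fix $F$ as in the proposition, and let $G$ be either $1$ or $F$. For $|v|=m$, let $\pi_v$ be the path (5) built from the sequence $(V(v_{r+k})-h)_{0\le k\le N}$. Define
$$Y_v=\sum_{|u|=n,\ u_m=v}e^{-\beta V(u)},\qquad Z(G)=\sum_{|v|=m}Y_v\,G(\pi_v),\qquad U_n(G)=\mathbf E\Big[\frac{Z(G)}{\eta+Z(F)}\Big].$$
Note that $W_n=Z(1)\le Z(F)\le2W_n$.

If $u$ is regular, then $\|H(u)-\pi_{u_m}\|_\infty\le(2r+h)/(\sigma\sqrt n)\to0$. By (8) and (9), it follows that $Z(F)/W_n-\mu_n(F)\to0$ in $\mathbf P^*$-probability. Outside $\mathcal S$, we have $Z(G)=0$ for all large $n$. Bounded convergence therefore gives
$$U_n(F)\to\mathbf P(\mathcal S),\qquad U_n(1)=\mathbf P(\mathcal S)\,\mathbf E^*\Big[\frac1{\mu_n(F)}\Big]+o(1). \tag{10}$$

### Step 3. The denominator seen from one particle

For $|v|=m$, split the denominator as
$$\eta+Z(F)=A_v+B_v+Y_vF(\pi_v),$$
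where, with $v'$ ranging over generation $m$,
$$A_v=\eta+\sum_{v':\,v'_r\ne v_r}Y_{v'}F(\pi_{v'}),\qquad B_v=\sum_{v'\ne v:\ v'_r=v_r}Y_{v'}F(\pi_{v'}).$$
Set
$$D_v=e^{\beta V(v)}Y_v,\qquad x_v=V(v_r)-h,\qquad y_v=\alpha\log(D_v/A_v)-h,$$
with $y_v=-\infty$ if $Y_v=0$. When $Y_v>0$, put $T_v=V(v)-h-y_v$. Then $e^{\beta T_v}=A_v/Y_v$, and hence
$$e^{V(v)}\,\frac{Y_vG(\pi_v)}{\eta+Z(F)}=e^{y_v+h}\,\frac{e^{T_v}G(\pi_v)}{F(\pi_v)+(1+B_v/A_v)\,e^{\beta T_v}}. \tag{11}$$

Call $v$ *good* if $x_v,y_v\in J$ and $V(v_k)\ge h$ for all $k\in[r,m]$. Suppose that $W_n\le n$ and that $v$ has a regular descendant. Then
$$e^{-\beta h}\le Y_v\le n,\qquad \eta\le A_v\le1+2n.$$
Thus $|T_v|\le h+C\log n\le2h$. Since $V(v_r)$ and $V(v)$ lie in $[4h,r]$, we get $x_v,y_v\in J$, so $v$ is good.

By (2), $\mathbf P(W_n>n)\to0$. Together with (9), this shows that restricting the numerator of $U_n(G)$ to good $v$ changes $U_n(G)$ by $o(1)$.

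### Step 4. The spine computation

Apply (T1) in generation $m$, and drop the subscript $v=w_m$. Write $S_k=V(w_{r+k})-h$ for $0\le k\le N$, and renumber $\Delta_k,X_k,\zeta_k$ accordingly. Then $S_0=x$ and $T=S_N-y$. By (11),
$$U_n(G)=\widehat{\mathbf E}\Big[e^{y+h}\,\mathbf 1_{\{x,y\in J\}}\,\mathbf 1_{\{\tau>N\}}\,\frac{e^TG(\pi)}{F(\pi)+(1+B/A)\,e^{\beta T}}\Big]+o(1). \tag{12}$$

Record each particle's displacement relative to its parent. Under $\widehat{\mathbf P}$ the tree then consists of three independent parts:

1. the broods of $w_0,\dots,w_{r-1}$, with the subtrees of their non-spine members;
2. the broods of $w_r,\dots,w_{m-1}$, with the subtrees of their non-spine members;
3. the subtree of $w_m$.

The pair $(x,A)$ depends only on part 1, and $D$ depends only on part 3. So $(x,y)$ is independent of part 2. Given $(x,y)$, the walk $S$ and its marks therefore have law $P_x$.

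It remains to remove $B$. This is a simple form of the "peeling" argument of [A] and [S]. Since $A\ge\eta$ and $(1+b)^{-1}\ge1-b^\alpha$ for $b\ge0$, the fraction in (12) lies between
$$\psi(\pi,T)\big(1-(B/\eta)^\alpha\big)_+\qquad\text{and}\qquad\psi(\pi,T). \tag{13}$$

Let $\mathcal H$ be generated by $(x,y)$ and the broods of $w_r,\dots,w_{m-1}$, including the choices of spine children. We have $B^\alpha\le2\sum_u e^{-V(u)}$, where $u$ ranges over the generation-$n$ descendants of the non-spine members of these broods. Given $\mathcal H$, those members start ordinary branching random walks. Hence
$$\widehat{\mathbf E}[B^\alpha\mid\mathcal H]\le2\sum_{k=1}^Ne^{-(h+S_{k-1})}X_k.$$
If step $k$ is not wild, then
$$2\log_+X_k<h+\max(S_{k-1},S_k)-|\Delta_k|\le h+S_{k-1}.$$
Thus, on the $\mathcal H$-measurable event that $\tau>N$ and no step is wild,
$$\widehat{\mathbf E}\big[(B/\eta)^\alpha\mid\mathcal H\big]\le2\,n^{8/5}\cdot n\,e^{-h/2}\to0.$$

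Now condition on $(x,y)$ in (12). For an upper bound, use (13) and the first statement of Lemma 4. For a lower bound, keep only the paths with no wild step, and use (13), the last display and the second statement of Lemma 4. Both estimates are uniform in $x,y\in J$, so
$$U_n(G)=\big(\nu(GF^{\alpha-1})+o(1)\big)\,\Theta_n+o(1), \tag{14}$$
where
$$\Theta_n=\kappa\,n^{-3/2}\;\widehat{\mathbf E}\big[xy\,e^{y+h};\ x,y\in J\big]<\infty.$$

The number $\Theta_n$ depends on $F$ but not on $G$. Taking $G=F$ in (14) and using (10) gives
$$\Theta_n\to\frac{\mathbf P(\mathcal S)}{\nu(F^\alpha)}.$$
Taking $G=1$ and using (10) again gives
$$\mathbf E^*\Big[\frac1{\mu_n(F)}\Big]\longrightarrow\frac{\nu(F^{\alpha-1})}{\nu(F^\alpha)}.$$
This proves Proposition 2, and hence Theorem 1. ∎
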